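\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\homeo}{\mathrm{Homeo}_0(\A)}

\title{Annular chaos from first crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Passeggi and Tal found finitely checkable conditions under which a non-wandering or dissipative homeomorphism of the annulus has a rotational horseshoe. We give a shorter proof of their three theorems. It rests on one planar observation: when a suitable arc is iterated, its first crossing of a fixed annulus moves by less than one turn at each step. No prime ends, accessible points or Moore quotients are needed. In the dissipative case, the horseshoe and the uniqueness of the circloid are proved from scratch. In the non-wandering case, the only outside input is a theorem of Le Calvez and Tal on which the original proof also relies.
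\end{abstract}

\maketitle

\section{Introduction}

Chaotic motion was first noticed in celestial mechanics and in forced oscillators, and both subjects lead to return maps of an annulus. For such maps the natural form of chaos is a \emph{rotational horseshoe}, whose orbits switch freely between two angular speeds. Two situations going back to Birkhoff are known to produce one: regions of instability in conservative dynamics \cite{FH,LT1,LT2}, and attracting circloids with more than one rotation number in dissipative dynamics \cite{PPS}. Neither can be recognized from finitely many iterates.

Passeggi and Tal \cite{PT} replaced these hypotheses by conditions on finitely many iterates of two disks. Their criteria, and later variants, have led to computer-assisted proofs of chaos \cite{CGPT,CLP}. The proofs known to us are the following.

\begin{itemize}
\item \textbf{The original proof, non-wandering case.} Two theorems of Le Calvez and Tal give, in the absence of chaos, an invariant circloid with a single rotation number. Carath\'eodory's theory of prime ends and a theorem of Hern\'andez-Corbato on accessible points then show that the disks cannot reach it.

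\item \textbf{The original proof, dissipative case.} Besides prime ends, it requires a study of intersecting circloids through Moore quotients. The horseshoe is imported from \cite{PPS}, using periodic points supplied by \cite{K,KP}.

\item \textbf{The proof of Passeggi and Pir\'an} \cite{PP}. It covers a more general non-wandering statement, in which the disks need not contain fixed points. It combines prime ends, Franks' disk chains and extremal circloids to build a region of instability, and then applies \cite{LT2}.
\end{itemize}

The purpose of this paper is to show that the analysis of invariant boundaries in these arguments can be avoided for the theorems of \cite{PT}. We follow an arc until it first crosses an ordinary closed annulus, and we compare the first crossings of consecutive preimages. They are less than one turn apart, because two arches with interlaced feet must meet. In the non-wandering case this keeps the disks away from an invariant continuum. In the dissipative case it gives the two sides of a Markov rectangle.

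Several ideas are borrowed. The plan of Section~\ref{s.cons}, which is to assume there is no chaos and find an invariant continuum that the disks cannot reach, is that of \cite{PT}. So is the comparison of an arc with its translates. Building a rectangle between two transverse continua that turn at different speeds is the method of \cite{PPS}, where the continua are stable sets of periodic points. We have not found in earlier work the first-crossing estimates of Section~\ref{s.walls}, the use of several continua in place of prime ends, or the counting argument for the uniqueness of the circloid.

\subsection{The topological condition.}

Let $\A=\T^1\times\R$, and let $\homeo$ be the set of its homeomorphisms isotopic to the identity. Fix $f\in\homeo$ and a lift $F$ to $\R^2$. The lifts of a fixed point $x$ are moved by $F$ through an integer $\rho(x,F)$. The \emph{rotational difference} of two fixed points $x_0,x_1$ is $\rho=\rho(x_1,F)-\rho(x_0,F)$.

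A set is \emph{inessential} if it lies in an open topological disk of $\A$, and \emph{essential} otherwise. Following \cite{PT}, connected neighborhoods $U_0,U_1$ of $x_0,x_1$ are an \emph{$N$-disjoint pair of neighborhoods} ($N$-dpn) if
\[
\bigcup_{j=0}^N f^j(U_0)\qquad\text{and}\qquad\bigcup_{j=0}^N f^j(U_1)
\]
are inessential and do not meet. The fixed points are \emph{$N$-Birkhoff related} if, for some $N$-dpn, the forward orbit of each neighborhood meets the other one.

\subsection{Results.}

The three statements below are those of \cite{PT}. There one takes $N=3$ for any $\rho\geq1$, $N=2$ for $\rho=2$, and $N=1$ for $\rho\geq3$. All these cases satisfy $N\rho\geq3$.

\begin{thmA}
Let $f\in\homeo$ be non-wandering, with fixed points $x_0,x_1$ of rotational difference $\rho$. If they are $N$-Birkhoff related and $N\rho\geq3$, then $f$ exhibits rotational chaos.
\end{thmA}

For the metric version, write $A_L=\T^1\times[-L,L]$.

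\begin{thmB}
Let $f\in\homeo$ be non-wandering, with fixed points $x_0,x_1\in A_{L_1}$ of rotational difference $\rho$. Suppose that $N\rho\geq3$ and $A_{L_1}\cup f^N(A_{L_1})\subset A_{L_2}$. If an orbit enters both components of $\A\setminus A_{L_2}$, then $f$ exhibits rotational chaos.
\end{thmB}

\begin{thmC}
Let $F$ be a lift of $f\in\homeo$. Let $E$ be a closed annulus bounded by essential curves $\gamma^-,\gamma^+$, with $f^n(E)\subset\inter E$ for some $n\geq1$. Let $x_0,x_1\in E$ be fixed points of rotational difference $\rho$, and let $U_0,U_1$ be an $N$-dpn for them with $N\rho\geq3$. If the orbit of each curve $\gamma^\pm$ meets both $U_0$ and $U_1$, then:
\begin{enumerate}
\item $\cK=\bigcap_{i\geq1}f^i(E)$ contains exactly one circloid $\cC$;
\item $\rho(\cC,F)$ is an interval containing $[\rho(x_0,F)+\frac1N,\ \rho(x_1,F)-\frac1N]$, so its length is at least $1/3$;
\item each rational in $\rho(\cC,F)$ is the rotation number of a periodic orbit in $\partial\cC$;
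\item $f$ exhibits rotational chaos.
\end{enumerate}
\end{thmC}

\begin{obs}
Apart from standard facts, we quote two results, both of which are also imported in \cite{PT}. Theorems A and B use Theorem~\ref{t.LT}, due to Le Calvez and Tal, so they still depend on forcing theory. Item (3) of Theorem C uses Theorem~\ref{t.KP}, due to Koropecki and Passeggi. Items (1), (2) and (4) use neither. We do not treat the extension in \cite{PP} to disks without fixed points.
\end{obs}

\subsection{Organization of the paper}
Section~\ref{s.prelim} fixes notation and proves three elementary lemmas. Section~\ref{s.walls} contains the estimates on crossing arcs. Theorems A and B are proved in Section~\ref{s.cons}, and Theorem C in Section~\ref{s.diss}. A reader interested only in Theorem A needs Lemma~\ref{l.arch}, Theorem~\ref{t.first} with the discussion preceding it, and Section~\ref{s.cons}.

\section{Topological and Dynamical preliminaries}\label{s.prelim}

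\subsection{Topological Preliminaries}

Let $\pi:\R^2\to\A$ be the covering map, $T(x,y)=(x+1,y)$, and $\pr_1,\pr_2$ the coordinate projections. We write $\tilde X=\pi^{-1}(X)$.

A compact set is essential exactly when it separates the two ends of $\A$. For an essential continuum $K$, let $\cU^-(K)$ and $\cU^+(K)$ be the components of $\A\setminus K$ that contain the lower and the upper end. Their points are \emph{below} and \emph{above} $K$. Disjoint essential continua are totally ordered by letting $K<K'$ when $K$ is below $K'$. In that case $K\cup\cU^-(K)\subset\cU^-(K')$ and $K'\cup\cU^+(K')\subset\cU^+(K)$.

We call $K$ \emph{annular} if $\A\setminus K=\cU^-(K)\cup\cU^+(K)$. A \emph{circloid} is a minimal annular continuum. By Zorn's lemma, every annular continuum contains one.

Let $E$ be a closed annulus bounded by two essential simple closed curves. A \emph{crossing arc} is an arc in $\tilde E$ that joins its two boundary lines and meets them only at its endpoints. It cuts $\tilde E$ into a left and a right part, and two disjoint crossing arcs bound a \emph{rectangle}. By the Schoenflies theorem, we may change coordinates so that $E=\T^1\times[0,1]$. Over a compact subset of $\A$, this alters $\pr_1$ by a bounded amount.

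\begin{lemma}\label{l.arch}
Let $H$ be a closed half-plane bounded by a horizontal line $\ell$, and let $Y\subset H$ be path connected with $Y\cap T(Y)=\emptyset$. Then any two points of $Y\cap\ell$ are at distance less than $1$.
\end{lemma}

\begin{proof}
Otherwise there are $p,p'\in Y\cap\ell$ with $p<T(p)\leq p'<T(p')$ along $\ell$. A path in $Y$ from $p$ to $p'$ and its image under $T$ lie in $H$ and have common or interlaced endpoints. So they meet, a contradiction.
\end{proof}

The next fact is known (see \cite{J}), and is used only for Theorem C.

\begin{lemma}\label{l.two}
Two distinct circloids can be labeled $\cC_1,\cC_2$ so that $\cU^-(\cC_1)$ meets $\cU^+(\cC_2)$.
\end{lemma}

\begin{proof}
If not, $\cU^-(\cC_1)\cup\cU^-(\cC_2)$ and $\cU^+(\cC_1)\cup\cU^+(\cC_2)$ are disjoint. The complement of their union is $\cC_1\cap\cC_2$. This compact set separates the ends, so one of its components does. Adding to that component its bounded complementary domains gives an annular continuum inside both circloids. By minimality, $\cC_1=\cC_2$.
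\end{proof}

\subsection{Dynamical Preliminaries}

\subsubsection{Rotation Sets.}
Let $G$ be a lift of $g\in\homeo$, and let $X$ be compact and $g$-invariant. The \emph{rotation set} $\rho(X,G)$ consists of the limits of $\pr_1(G^{n_i}(z_i)-z_i)/n_i$ with $z_i\in\tilde X$ and $n_i\to\infty$. We use three standard facts.
\begin{itemize}
\item One has $\rho(X,T^{-p}G^q)=q\,\rho(X,G)-p$.
\item If $X$ is a continuum, then $\rho(X,G)$ is an interval.
\item Each element of $\rho(X,G)$ is the mean horizontal displacement of $G$ for some invariant probability measure on $X$.
\end{itemize}

\subsubsection{Rotational Horseshoes.}
As in \cite{PT}, a \emph{rotational horseshoe} for $g$ is a compact invariant set $\Lambda$ with two properties. First, $g|_\Lambda$ is semiconjugate onto a full two-sided shift on at least two symbols, and every periodic sequence has a periodic preimage of the same minimal period. Second, $\rho(\Lambda,G)$ is not a single point. A map \emph{exhibits rotational chaos} if one of its powers has such a set.

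The following criterion is a form of the usual argument for covering relations \cite{ZG}. It is used only for Theorem C.

\begin{lemma}\label{l.markov}
Let $\Phi$ be a lift of $\varphi\in\homeo$, with $\varphi(E)\subset E$. Let $R\subset\tilde E$ be the rectangle bounded by disjoint crossing arcs $\lambda,\mu$. Suppose that, for $k$ equal to either of two distinct integers $k',k''$, the sets $\Phi(\lambda)$ and $\Phi(\mu)$ lie in different components of $\tilde E\setminus T^k(R)$. Then $\varphi$ exhibits rotational chaos.
\end{lemma}

\begin{proof}
Let $(k_i)_{i\in\Z/p\Z}$ be a cyclic word in $k',k''$. We first find points $z_i\in R$ with $T^{-k_i}\Phi(z_i)=z_{i+1}$. Identify $\tilde E$ with $\R\times[0,1]$ so that $R=[0,1]^2$, without requiring equivariance, and write $z_i=(u_i,v_i)$. On the cube $R^p$, the function $\pr_1(T^{-k_i}\Phi(z_i))-u_{i+1}$ has opposite signs on the faces $u_i=0$ and $u_i=1$. The function $\pr_2(T^{-k_i}\Phi(z_i))-v_{i+1}$ is nonnegative on $v_{i+1}=0$ and nonpositive on $v_{i+1}=1$. By the Poincar\'e--Miranda theorem, these $2p$ functions have a common zero.

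Return to the original coordinates, and take an integer $l>2\operatorname{diam}R$. Let $\Lambda$ be the set of points $\pi(z_0)$, where $(z_i)_{i\in\Z}$ is a sequence in $R$ such that
\[
\Phi^l(z_i)=T^{ls_i}(z_{i+1}),\qquad s_i\in\{k',k''\}.
\]
This set is compact and $\varphi^l$-invariant. The horizontal displacement of $\Phi^l$ at $\pi(z_i)$ is within $\operatorname{diam}R$ of $ls_i$, so it determines $s_i$. Hence $\pi(z_0)\mapsto(s_i)$ is a well-defined continuous map that intertwines $\varphi^l$ with the shift.

Apply the first paragraph to a periodic word with each letter repeated $l$ times. It shows that every periodic sequence has a periodic preimage of the same minimal period. By compactness the map is onto. The two constant sequences give the distinct rotation numbers $lk'$ and $lk''$.
\end{proof}

\section{Results on crossing arcs}\label{s.walls}

Throughout this section, $G$ is a lift of $g\in\homeo$. An arc $\alpha\subset\R^2$ is \emph{slow} for $G$ if it starts at a fixed point of $G$ and $\alpha\cup G(\alpha)$ is disjoint from its image under $T$.

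Slow arcs arise as follows. Suppose that an arc $\beta\subset\A$ starts at a fixed point $x$ of $g$, that $\beta\cup g(\beta)$ lies in an open disk, and that $G$ fixes the lifts of $x$. If $\alpha$ is a lift of $\beta$, then $\alpha\cup G(\alpha)$ is connected and lies in one lift of the disk. So $\alpha$ is slow.

We say that $G$ \emph{has walls in $E$} if there are a constant $C$, a compact set $B\subset\R^2$ and, for all large $j$, crossing arcs $\lambda_j$ of $\tilde E$ such that
\[
\lambda_j\subset\{|\pr_1|\leq j+C\}\qquad\text{and}\qquad G^j(\lambda_j)\subset B .
\]
An essential continuum in $E$ meets the projection of every crossing arc. At a point of $\lambda_j$, the displacement of $G^j$ is at most $j$ plus a constant. Therefore, if $G$ has walls in $E$,
\begin{equation}\label{e.rot}
\rho(X,G)\cap[-1,1]\neq\emptyset\quad\text{for each $g$-invariant essential continuum }X\subset E.
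\end{equation}

The first result makes no dynamical assumption on $E$.

\begin{thm}\label{t.first}
Let $\alpha$ be slow for $G$, and let $\gamma,\gamma'$ be the boundary curves of $E$, in either order. Suppose that, for all large $j$, the arc $G^{-j}(\alpha)$ meets $\tilde\gamma$, and meets $\tilde\gamma'$ before its first meeting with $\tilde\gamma$. Then $G$ has walls in $E$.
\end{thm}

The second result is needed only for Theorem C.

\begin{thm}\label{t.trap}
Suppose that $g(E)\subset\inter E$, and let $K=\bigcap_{i\geq0}g^i(E)$. If the projection of a slow arc for $G$ meets both $\cU^-(K)$ and $\cU^+(K)$, then $G$ has walls in $E$.
\end{thm}

\subsection{Proof of Theorem \ref{t.first}}

Assume that $E=\T^1\times[0,1]$ and that the hypothesis holds for $j\geq j_0$. Let $\alpha_j$ be the initial part of $G^{-j}(\alpha)$, up to its first point $p_j$ on $\tilde\gamma$. Let $\lambda_j$ be the part of $\alpha_j$ that starts at its last point on $\tilde\gamma'$. Then $\lambda_j$ is a crossing arc, and $G^j(\lambda_j)\subset\alpha$.

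The set $Y=\alpha_j\cup\alpha_{j+1}$ is path connected, since both arcs start at the fixed point. It lies in the closed half-plane bounded by $\tilde\gamma$ that contains $\tilde\gamma'$. It is contained in $G^{-j-1}(\alpha\cup G(\alpha))$, so it misses $T(Y)$. By Lemma~\ref{l.arch}, $|p_{j+1}-p_j|<1$.

Thus $\lambda_{j+1}$ misses $T^{-1}(\lambda_j)$ and $T(\lambda_j)$, and its endpoint $p_{j+1}$ lies between theirs. So the whole of $\lambda_{j+1}$ lies between them. By induction, $\lambda_j$ lies between $T^{-(j-j_0)}(\lambda_{j_0})$ and $T^{j-j_0}(\lambda_{j_0})$ for all $j>j_0$, which is the required bound. \qed

\subsection{Proof of Theorem \ref{t.trap}}

Let $\gamma^-$ and $\gamma^+$ be the lower and upper boundaries of $E$. The sets $\cU^\pm(K)$ are open and invariant, and they contain $\gamma^\pm$. The backward orbit of a point of $\cU^+(K)$ eventually stays above $E$, and that of a point of $\cU^-(K)$ eventually stays below $E$. Parametrize the slow arc $\alpha$ by $[0,1]$, and put
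\[
t^\pm=\inf\{t:\pi(\alpha(t))\in\cU^\pm(K)\}.
\]

\emph{Case 1: $t^+\neq t^-$.} Say $t^+<t^-$, and choose $s<t^-$ with $\pi(\alpha(s))\in\cU^+(K)$. For large $j$, the arc $G^{-j}(\alpha)$ is above $\tilde E$ at time $s$ and below $\tilde E$ at a later time. By invariance of $\cU^-(K)$, it does not meet $\tilde\gamma^-$ up to time $s$. So Theorem~\ref{t.first} applies with $\gamma=\gamma^-$.

\emph{Case 2: $t^+=t^-$.} The projection of $\alpha([0,t^+])$ lies in $K$. Cutting $\alpha$ slightly after $t^+$, we may assume that $\pi(\alpha)\subset\inter E$ and that it still meets both sides of $K$.

Foliate the annulus between $\gamma^+$ and $g(\gamma^+)$ by essential curves $\gamma^+_s$, $0\leq s\leq1$, and extend the family by $\gamma^+_{s+1}=g(\gamma^+_s)$. These curves fill $E\cap\cU^+(K)$. Take the first one that meets $\pi(\alpha)$, and do the same below $K$. The two curves obtained bound an annulus $E'$ with $g(E')\subset\inter E'$. It contains $\pi(\alpha)$, which touches both of its boundary curves. After replacing $\alpha$ and $E'$ by their preimages under a high iterate, we have $E'\supset E$. It is then enough to find walls in $E'$.

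Let $\lambda_0\subset\alpha$ be a crossing arc of $\tilde E'$. The connected set $\alpha\cup G(\alpha)\subset\tilde E'$ contains $\lambda_0$ and misses $T^{\pm1}(\lambda_0)$. So $G(\lambda_0)$ lies strictly between $T^{-1}(\lambda_0)$ and $T(\lambda_0)$.

Let $S_0=\lambda_0$ and, for $j\geq1$, let $S_j$ be the rectangle bounded by $T^{-j}(\lambda_0)$ and $T^j(\lambda_0)$. Suppose that $\lambda_j\subset S_j$ is a crossing arc with $G^j(\lambda_j)\subset\lambda_0$. The map $G$ sends $S_{j+1}$ into $\tilde E'$, and it sends the two lateral sides of $S_{j+1}$ to opposite sides of $S_j$. Hence the arc $G^{-1}(\lambda_j)$ separates those two sides in $S_{j+1}$, so it contains a crossing arc $\lambda_{j+1}\subset S_{j+1}$. This induction gives the walls. \qed

\section{Proofs of Theorems A and B}\label{s.cons}

We start from the following consequence of the forcing theory of Le Calvez and Tal. It comes from \cite[Proposition 54]{LT1}, with the horseshoes provided by \cite{LT2}. We state it under the hypothesis of no rotational chaos, which is the form in which \cite[Section 4]{PT} quotes it as an input.

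\begin{thm}[Le Calvez--Tal]\label{t.LT}
Let $G$ be a lift of a non-wandering $g\in\homeo$ that does not exhibit rotational chaos. Let $x_0,x_1$ be fixed points with $\rho(x_0,G)<0<\rho(x_1,G)$. Then $x_0$ and $x_1$ lie in disjoint $g$-invariant essential open annuli $O_0$ and $O_1$, and each point of $\partial O_0$ has its $\omega$-limit set in $\pi(\mathrm{Fix}(G))$.
\end{thm}

This theorem gives no control on the size of the annuli, so by itself it says nothing about prescribed neighborhoods of the fixed points. That control will come from Theorem~\ref{t.first}.

In the rest of the section, $f$ is non-wandering, $\rho(x_0,F)=0$, $\rho(x_1,F)=\rho$ and $N\rho\geq3$. Arguing by contradiction, we assume that $f$ does not exhibit rotational chaos. Every positive power of $f$ is then non-wandering and without rotational chaos.

\begin{prop}\label{p.five}
After reflecting $\A$ vertically if necessary, there are $f$-invariant essential continua $K_1<\dots<K_5$, each with $x_0$ below it and $x_1$ above it, such that
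\[
\rho(K_i,F)=\{r_i\},\qquad \tfrac1N<r_i<\rho-\tfrac1N .
\]
\end{prop}

\begin{proof}
The interval $(\frac1N,\rho-\frac1N)$ is nonempty because $N\rho\geq3$. For $r=p/q$ in it, apply Theorem~\ref{t.LT} to $G=T^{-p}F^q$. Let $L$ be the boundary component of $O_0$ on the side of $O_1$. It lies between a core curve of $O_0$ and a core curve of $O_1$. So it is an $f^q$-invariant essential continuum, with one of $x_0,x_1$ below it and the other above it. By Poincar\'e recurrence, every $f^q$-invariant probability measure on $L$ is carried by $\pi(\mathrm{Fix}(G))$. Hence $\rho(L,G)=\{0\}$.

The continuum $f(L)$ meets $L$. Otherwise it would be, say, above $L$, and then so would $f^q(L)=L$. Thus $K=\bigcup_{i=0}^{q-1}f^i(L)$ is an $f$-invariant essential continuum, and $\rho(K,F)=\{r\}$.

Do this for seven different rationals. The resulting continua are pairwise disjoint, since their rotation numbers differ. Label them $K_0<\dots<K_6$, with $L_i\subset K_i$, and assume that $x_0$ is below $L_0$. Then $x_0$ is below $K_1,\dots,K_6$. In particular it is below $L_6$, so $x_1$ is above $L_6$, and hence above $K_0,\dots,K_5$.
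\end{proof}

\begin{lemma}\label{l.barrier}
Let $\beta$ be an arc from $x_0$ to $K_i$ with $i\geq2$, or from $x_1$ to $K_i$ with $i\leq4$. Then $\beta\cup f^N(\beta)$ is essential.
\end{lemma}

\begin{proof}
Suppose that $\beta\cup f^N(\beta)$ is inessential. In the first case, a lift of $\beta$ is slow for $G=F^N$. Choose a closed annulus $E\supset K_1$ with $x_0$ below it and $K_i$ above it. Every preimage of $\beta$ runs from $x_0$ to $K_i$, so it meets the lower boundary of $E$ before it reaches the upper one. By Theorem~\ref{t.first}, $G$ has walls in $E$. Now \eqref{e.rot} gives $Nr_1\leq1$, which is false.

In the second case, use $G=T^{-N\rho}F^N$ and an annulus around $K_5$. This gives $N(r_5-\rho)\geq-1$, which is also false.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $U_0,U_1$ be an $N$-dpn. For $i=0,1$, choose an open disk $D_i$ containing $U_i\cup f^N(U_i)$. Let $V_i$ be the component of $D_i\cap f^{-N}(D_i)$ that contains $U_i$. It is open and connected, and every arc $\beta\subset V_i$ satisfies $\beta\cup f^N(\beta)\subset D_i$.

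By Lemma~\ref{l.barrier}, neither $V_0$ nor $V_1$ meets $K_3$. Hence $U_0\subset\cU^-(K_3)$ and $U_1\subset\cU^+(K_3)$. These two sets are disjoint and invariant, so no orbit goes from $U_0$ to $U_1$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take an arc in $A_{L_1}$ from $x_0$ to $x_1$, and let $\beta$ be its initial part up to its first point on $K_2$. By Lemma~\ref{l.barrier}, the compact set $Z=\beta\cup f^N(\beta)$ separates the ends. It lies in $A_{L_2}$, and also in the invariant set $\cU^-(K_3)$.

The set $\A\setminus\cU^-(K_3)$ is connected, contains a neighborhood of the upper end, and misses $Z$. It therefore misses $\T^1\times(-\infty,-L_2)$, which means that this region is below $K_3$. The same argument with $x_1$ and $K_4$ shows that $\T^1\times(L_2,\infty)$ is above $K_3$. No orbit can enter both regions, a contradiction.
\end{proof}

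\section{Proof of Theorem C}\label{s.diss}

Item (3) will follow from item (2) and the next result, which is not used anywhere else.

\begin{thm}[Koropecki \cite{K}, Koropecki--Passeggi \cite{KP}]\label{t.KP}
Let $F$ be a lift of $f\in\homeo$, and let $\cC$ be an invariant circloid such that $\rho(\cC,F)$ is a nondegenerate interval. Then each rational in $\rho(\cC,F)$ is the rotation number of a periodic point in $\partial\cC$.
\end{thm}

We first reduce the theorem to the case $n=1$. When $f(E)\subset\inter E$, the next lemma holds with $E_*=E$, and its proof can be skipped.

\begin{lemma}\label{l.reduce}
Under the hypotheses of Theorem C, there is a closed essential annulus $E_*$ with $f(E_*)\subset\inter E_*$ whose attractor $K=\bigcap_{i\geq0}f^i(E_*)$ has the following properties. It contains the same circloids as $\cK$, and each $U_i$ meets both $\cU^-(K)$ and $\cU^+(K)$.
\end{lemma}

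\begin{proof}
Let $Q^-$ and $Q^+$ be the closed half-annuli below $\gamma^-$ and above $\gamma^+$, so that $Q^\pm\subset\inter f^n(Q^\pm)$. The sets $W^\pm=\bigcup_{i\in\Z}f^i(Q^\pm)$ are open, connected and invariant. Each of them meets $U_0$ and $U_1$, and $\cK=\A\setminus(W^-\cup W^+)$.

We claim that $W^-\cap W^+=\emptyset$. Otherwise, for some $a$ and $b$, the $f^n$-invariant sets
\[
P^-=\bigcup_{k\in\Z} f^{a+kn}(Q^-),\qquad P^+=\bigcup_{k\in\Z} f^{b+kn}(Q^+)
\]
intersect. Each becomes an open disk when its end is added, and neither contains $x_0$ or $x_1$. Fix an arc $\omega$ from $x_0$ to $x_1$. For $y\in P^-\cap P^+$, take a path from the lower end to $y$ in $P^-$, followed by a path from $y$ to the upper end in $P^+$. Its algebraic intersection number $d(y)$ with $\omega$ does not depend on the choices, and $d$ is locally constant.

The cycle $f^n(\omega)-\omega$ winds $n\rho$ times around $\A$. Hence $d\circ f^{-n}-d$ is a constant equal to $\pm n\rho$, and $d$ is unbounded along backward $f^n$-orbits. But these orbits eventually stay in the compact set $f^a(Q^-)\cap f^b(Q^+)\subset P^-\cap P^+$, on which $d$ is bounded. This proves the claim.

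Now choose closed half-annuli $Q_0=Q^-,Q_1,\dots,Q_n=f^n(Q^-)$, each in the interior of the next. The closed connected set $Y=\bigcup_{i=0}^{n-1}f^{-i}(Q_i)$ satisfies $Q^-\subset Y\subset\inter f(Y)\subset W^-$. Enlarge $Y$ inside $\inter f(Y)$ to a connected subsurface with compact smooth boundary, and fill in its holes. The result is a half-annulus contained in the interior of its image. Do the same with $Q^+$.

By the claim, the two half-annuli are disjoint. Let $E_*$ be the closed annulus between them. Then $W^\pm\subset\cU^\pm(K)$, so $K\subset\cK$. A continuum in $\cK$ that is not contained in $K$ lies in an iterate of one of the filled holes, so it is inessential. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem C]
Replace $E$ by $E_*$ and choose coordinates with $E=\T^1\times[0,1]$. Assume that $\rho(x_0,F)=0$, and put $G=F^N$ and $m=N\rho\geq3$.

Enlarge $U_i$ to the open connected set $V_i$, as in the proof of Theorem A. In $V_i$, take an arc that starts at $x_i$ and meets both sides of $K$. The two arcs lift to slow arcs for $G$ and for $T^{-m}G$ respectively. By Theorem~\ref{t.trap}, both lifts have walls in $E$. So there are a constant $C$ and, for all large $j$, crossing arcs $\lambda_j,\mu_j$ with
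\begin{equation}\label{e.walls}
\begin{gathered}
\lambda_j\cup\mu_j\subset\{|\pr_1|\leq j+C\},\\
G^j(\lambda_j)\subset\{|\pr_1|\leq C\},\qquad G^j(\mu_j)\subset\{|\pr_1-mj|\leq C\}.
\end{gathered}
\end{equation}
For large $j$, these arcs are disjoint because their images are. They bound a rectangle $R_j\subset\{|\pr_1|\leq j+C\}$. The width of $R_j$ is at most about $2j$, while its image stretches over about $mj\geq3j$. Items (4) and (1) both follow from this comparison.

\smallskip
\emph{Item (4).} If $j+2C<k<(m-1)j-2C$, then \eqref{e.walls} puts $G^j(\lambda_j)$ to the left of $T^k(R_j)$ and $G^j(\mu_j)$ to its right. For large $j$ there are at least two such integers $k$. Apply Lemma~\ref{l.markov} to $\Phi=G^j$.

\smallskip
\emph{Item (1).} The annular continuum $K$ contains a circloid. Suppose that it contains two. By Lemma~\ref{l.two}, some $y\in\R^2$ projects into $\cU^-(\cC_1)\cap\cU^+(\cC_2)$. Take a path $\sigma^-$ from $y$ going down over $\cU^-(\cC_1)$, and a path $\sigma^+$ from $y$ going up over $\cU^+(\cC_2)$, both eventually vertical. Their union $\sigma$ lies in a strip $\{|\pr_1|\leq C'\}$.

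Let $b$ and $t$ be the images under $G^j$ of the bottom and top sides of $R_j$. The arc $b$ projects into $\cU^-(K)\subset\cU^-(\cC_2)$, so it misses all translates of $\sigma^+$. Likewise $t$ misses all translates of $\sigma^-$.

Let $k$ be an integer with $C+C'<k<mj-C-C'$. Then $T^k(\sigma)$ passes between $G^j(\lambda_j)$ and $G^j(\mu_j)$ without touching them. Counting intersections modulo $2$, we get
\[
T^k(\sigma^-)\cdot\partial G^j(R_j)=T^k(\sigma^-)\cdot b=T^k(\sigma)\cdot b=1 .
\]
Hence $T^k(y)\in G^j(R_j)$, that is, $T^k(G^{-j}(y))\in R_j$, for every such $k$. Comparing widths gives
\[
mj-2C-2C'-2\leq 2j+2C .
\]
This fails for large $j$, because $m\geq3$. So the circloid $\cC$ is unique, and therefore invariant.

\smallskip
\emph{Items (2) and (3).} Apply \eqref{e.rot} to $G$ and to $T^{-m}G$. The interval $\rho(\cC,G)$ meets both $[-1,1]$ and $[m-1,m+1]$, so it contains $[1,m-1]$. Thus $\rho(\cC,F)\supset[\frac1N,\rho-\frac1N]$, an interval of length $\rho-\frac2N\geq\frac\rho3\geq\frac13$. Theorem~\ref{t.KP} then gives the periodic orbits.
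\end{proof}

\end{document}
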